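\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically efficient estimation of the intermittency of multifractal random walks under high frequency observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the log-normal multifractal random walk, observed at $N$ equally spaced times in a fixed interval. For every subcritical value of the intermittency parameter, we prove local asymptotic normality at the rate $\sqrt N$. We show that a scale-free maximum likelihood estimator is asymptotically normal and efficient. It does not use the variance, the integral scale or a smooth seasonal factor, and knowing them would not lower the efficiency bound. The main step is to show that the observations in an interval screen the hidden volatility there from its exterior. We prove this by exchanging pieces of two independent posterior samples.
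\end{abstract}

\section{Introduction}
Log-normal cascades are a standard description of intermittency in turbulence and in finance. Their continuous version is the multiplicative chaos of Kahane (1985). A Brownian motion run on the clock of this random measure is the multifractal random walk (MRW) of Bacry, Delour and Muzy (2001) and Bacry and Muzy (2003). Its nonlinear scaling exponents are determined by one number, the intermittency parameter $\gamma\in(0,\sqrt2)$.

Several methods of estimation are available. Limit theorems for empirical moments were proved by Ossiander and Waymire (2000) for discrete cascades, and by Lude\~na and Soulier (2014) for ratios of moments of the MRW. Delour, Muzy and Arneodo (2001) use cumulants of logarithms. Bacry, Kozhemyak and Muzy (2013) use a method of moments based on a small-intermittency approximation. L{\o}vsletten and Rypdal (2012) maximize an approximate likelihood of a discrete-time version. As far as we know, neither the local asymptotic normality (LAN) of the MRW nor the limit law of a maximum likelihood estimator has been established, so that the smallest attainable variance was not characterized. Related optimality results concern Gaussian observations (Brouste and Fukasawa 2018, Szymanski 2022, Cai and Shang 2026), or rates for rough volatility with a positive Hurst parameter (Chong et al.\ 2024).

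We first recall the method of Fukasawa and Takabatake (2019). They observe a self-similar Gaussian noise with spectral density $\sigma^2\delta^{2H}f_\theta$, where $\delta$ is the sampling interval. They divide $f_\theta$ by its geometric mean, call the result $g_\theta$, and minimize
\[
\sigma_N^2(\theta)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{I_N(\lambda)}{g_\theta(\lambda)}\,d\lambda ,
\]
where $I_N$ is the periodogram. The minimizer does not change when the data are rescaled. The high frequency problem thus becomes one about a fixed stationary sequence, although the rescaling factor is unknown. A LAN theorem then shows that no information has been lost.

We apply this idea to the MRW, for which the rescaling factor is random as well as unknown. Let $r_1,\dots,r_N$ be the increments. We divide the masses that an independent chaos gives to the sampling intervals by their geometric mean, call the results $\widetilde M_k(\gamma)$, and maximize
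\begin{equation}\label{contrast}
\mathcal L_N(\gamma)=\widetilde E\Bigl[\Bigl(\frac1N\sum_{k=1}^N\frac{r_k^2}{\widetilde M_k(\gamma)}\Bigr)^{-N/2}\Bigr].
\end{equation}
Here $\widetilde E$ averages over the independent chaos. Our main result, Theorem \ref{main}, gives a constant $\cJ(\gamma)\in(0,\infty)$ for every $\gamma\in(0,\sqrt2)$ such that the MRW is LAN with information $\cJ(\gamma)$, and the maximizer satisfies
\[
\sqrt N(\hat\gamma_N-\gamma)\to\mathcal N\bigl(0,\cJ(\gamma)^{-1}\bigr)\quad\text{in law}.
\]

The difficulty is that the hidden volatility is a random measure driven by a field that is not Markov. The likelihood theory of hidden Markov models (Bickel, Ritov and Ryd\'en 1998) rests on forgetting properties of the filter, which are not available here. Moreover, the hidden field has an interaction decaying like $|s-t|^{-2}$, a rate at which one-dimensional spin systems can have long-range order (Fr\"ohlich and Spencer 1982). We show that the difference of two posterior samples has no large-scale fluctuations. Exchanging the samples on an interval therefore costs a bounded amount of energy, and this excludes long-range order. Duplicating a system and exchanging pieces of the copies is a familiar device in statistical mechanics (see Sheffield 2005). So is the link between bounded boundary energy and uniqueness (Bricmont, Lebowitz and Pfister 1979). Our contribution is to carry this out for the posterior of a multiplicative chaos and to deduce LAN from it.

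Section \ref{Model} gives the model and Section \ref{Examples} gives examples. The estimators are constructed and analysed in Section \ref{Est}. Appendix \ref{AppA} contains the lemmas on the hidden field, and Appendix \ref{AppB} proves the LAN property on which Section \ref{Est} relies.

\section{Model Assumption}\label{Model}
Fix a smooth probability density $\theta$ supported in $(-1,1)$, and put $\theta_\eps=\eps^{-1}\theta(\cdot/\eps)$. For a distribution $h$ on an open interval and $\gamma\in(0,\sqrt2)$, let
\begin{equation}\label{chaos}
M^h_\gamma(dt)=\lim_{\eps\to0}\eps^{\gamma^2/2}\exp\{\gamma\,(h*\theta_\eps)(t)\}\,dt .
\end{equation}
Let $\Pi$ be the law of the centered Gaussian field on $(0,1)$ with covariance $K(s,t)=1+\log(1/|s-t|)$. We use the following known facts (Bacry and Muzy 2003, Rhodes and Vargas 2014, Shamov 2016).
\begin{itemize}
\item[(C1)] If $h$ is centered Gaussian and its covariance is $\log(1/|s-t|)$ plus a continuous function, the vague limit \eqref{chaos} exists in probability, has no atoms and charges every interval. Under $\Pi$ it is $e^{c\gamma^2}$ times Kahane's martingale limit of mean one, where $c$ depends only on $\theta$.
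\item[(C2)] Under $\Pi$, $E[M^h_\gamma(0,1)^p]<\infty$ for all real $p<2/\gamma^2$.
\item[(C3)] Under $\Pi$, for an interval $I\subset(0,1)$, $M^h_\gamma(I)$ has the law of $|I|^{1+\gamma^2/2}e^{\gamma G}M^h_\gamma(0,1)$, with $G\sim\mathcal N(0,\log(1/|I|))$ independent.
\end{itemize}
We fix a measurable version of \eqref{chaos} along an almost surely convergent subsequence. Then $M_\gamma^{h+f}=e^{\gamma f}M_\gamma^h$ for continuous $f$.

\begin{assump}\label{A}\rm
The parameter set $\Theta$ is a compact interval in $(0,\sqrt2)$, and the true value $\gamma_0$ is an interior point. When the parameter is $\gamma$, the field $h$ has a law $\Pi_\gamma$ such that
\begin{itemize}
\item[(A.1)] $\Pi_\gamma$ is absolutely continuous with respect to $\Pi$;
\item[(A.2)] $\gamma\mapsto\Pi_\gamma$ is continuous in total variation.
\end{itemize}
We observe $r_k=X_{k/N}-X_{(k-1)/N}$, $k=1,\dots,N$, where $X_t=B(M^h_\gamma(0,t])$ and $B$ is a Brownian motion independent of $h$.
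\end{assump}

\begin{rem}\rm
The family $\Pi_\gamma$ carries all nuisance parameters. Our estimators do not use it, whereas our lower bound also applies to estimators that know it.
\end{rem}

\begin{rem}\rm
Much of the literature writes the intermittency coefficient as $\lambda^2=\gamma^2/4$. The range $\gamma<\sqrt2$ is the whole range in which the limit \eqref{chaos} is nonzero. The time span is fixed throughout, and we do not treat dependence between $B$ and $h$.
\end{rem}

\section{Examples}\label{Examples}
\subsection{Multifractal Random Walk}
In the MRW with variance $\sigma^2$ and integral scale $T>0$, the field has covariance $\log_+(T/|s-t|)$ and the measure has mean $\sigma^2dt$. The law $\Pi$ corresponds to $T=e$.

The spectral density is $2\xi^{-1}\int_0^{T\xi}x^{-1}\sin x\,dx\asymp(1+|\xi|)^{-1}$. Hence the Cameron--Martin space on $(0,1)$ is $H^{1/2}(0,1)$ for every $T$, with equivalent norms. The difference of two such covariances is Lipschitz, so it belongs to $H^1((0,1)^2)\subset H^{1/2}\otimes H^{1/2}$. By the Feldman--H\'ajek theorem all these laws are equivalent.

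The normalization of the mean amounts to adding to $h$ a constant that is continuous in $\gamma$. Thus Assumption \ref{A} holds for all $\sigma$ and $T$. The equivalence also shows that neither $\sigma$ nor $T$ can be estimated consistently.

\subsection{Seasonal and Additional Volatility Factors}
Multiply the measure of the previous example by $e^{V(t)}$. Here $V$ is deterministic or independent of $(h,B)$, has paths in $H^1(0,1)$, and has a law free of $\gamma$. This replaces $h$ by $h+V/\gamma$. The Cameron--Martin theorem, applied given $V$, yields (A.1) and (A.2).

\section{Construction of Asymptotically Efficient Estimators}\label{Est}
\subsection{Notation}
The letters $C,c$ denote positive constants. We write $\|\cdot\|$ for the total variation norm of a measure, and $\Hel(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$.

Given $h$, the $r_k$ are independent centered Gaussian variables. Their signs carry no information, so we work with $Y_k=\log r_k^2$ and write $P^N_\gamma$ for the law of $(Y_1,\dots,Y_N)$. Let $\eta_k$ be independent standard normal variables. Then $\zeta_k=\log\eta_k^2$ has the density $\varphi(x)=(2\pi)^{-1/2}\exp(x/2-e^x/2)$.

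A quantity is called \emph{level-free} if it does not change when a constant is added to $h$. Let $Q^N_\gamma$ be the law of $(Y_k-Y_1)_{k\le N}$ when $\Pi_\gamma=\Pi$. We call this the \emph{reference model}.

Consider the Gaussian field $h$ on $\R$, defined modulo constants by $\Var\,h(f)=\iint f(s)f(t)\log(1/|s-t|)\,ds\,dt$ for $\int f=0$. Its law is invariant under translations and dilations. By \eqref{chaos}, dilating time by $N$ multiplies all masses by the common factor $N^{1+\gamma^2/2}$. Therefore $Q^N_\gamma$ is the law of $(Y_k-Y_1)_{k\le N}$ in the model
\begin{equation}\label{line}
Y_k=m_k+\zeta_k,\qquad m_k=\log M^h_\gamma(I_k),\qquad I_k=(k-1,k],\quad k\in\mathbb Z,
\end{equation}
which does not involve $N$.

The density of $Q^N_\gamma$ is $E\int_\R\prod_k\varphi(y_k+c-m_k)\,dc$, with $y_1=0$. Integrating over $c$ shows that it equals \eqref{contrast}, up to a factor free of $\gamma$, where
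\[
\widetilde M_k(\gamma)=\exp\Bigl(m_k-\frac1N\sum_{j=1}^Nm_j\Bigr).
\]
By the inequality of arithmetic and geometric means, the integrand in \eqref{contrast} is at most $\prod_k|r_k|^{-1}$. Together with Lemma \ref{smooth}, this shows that $\mathcal L_N$ is positive and continuous. We let $\hat\gamma_N$ be any measurable maximizer of $\mathcal L_N$ over $\Theta$.

\subsection{A preliminary estimator}
We begin with a symmetrized form of the first log-cumulant estimator (cf.\ Delour, Muzy and Arneodo 2001):
\[
\bar\gamma_N^2=\frac{2}{(N-1)\log2}\sum_{k=1}^{N-1}D_k-2,\qquad D_k=\log\frac{|r_k^2-r_{k+1}^2|}{|r_kr_{k+1}|}.
\]

\begin{thm}\label{prelim}
There is $c>0$ such that $Q^N_\gamma(|\bar\gamma_N^2-\gamma^2|>x)\le2e^{-cNx^2}$ for all $\gamma\in\Theta$, $N\ge2$ and $0<x\le2$.
\end{thm}

\begin{proof}
The law of $D_k$ does not depend on $k$ or $N$, so take $N=2$. We have
\[
D_1=\log|r_1+r_2|+\log|r_1-r_2|-\log|r_1|-\log|r_2|,
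\]
and $r_1\pm r_2$ have conditional variance $M^h_\gamma(0,1)$. Hence (C3) gives $ED_1=(1+\gamma^2/2)\log2$. Lemma \ref{smooth} and H\"older's inequality give $Ee^{|D_1|/8}\le C$ on $\Theta$.

We use Theorem 1 of Chen, Dafnis and Paouris (2015). It states that if the covariance matrix of jointly Gaussian vectors $\xi_k$ is at most $\Lambda$ times its block diagonal part, then $E\prod_kf_k(\xi_k)\le\prod_k(Ef_k(\xi_k)^\Lambda)^{1/\Lambda}$ for $f_k\ge0$. It extends to infinite-dimensional $\xi_k$ by martingale convergence. By Lemma \ref{field}(a), it applies to the Gaussian variables on which the $D_k$ depend, with $\Lambda$ free of $N$. Thus $E\exp\{t\sum_k(D_k-ED_k)\}\le e^{CNt^2}$ for $|t|\le c$. Chernoff's bound completes the proof.
\end{proof}

\subsection{The reference model}
Put $Z_N(u)=\mathcal L_N(\gamma_0+u/\sqrt N)/\mathcal L_N(\gamma_0)$. Theorem \ref{LAN} in Appendix \ref{AppB} gives a number $\cJ=\cJ(\gamma_0)\in(0,\infty)$ and level-free statistics $\Delta_N$ such that, under $Q^N_{\gamma_0}$ and whenever $u_N\to u$,
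\begin{equation}\label{lanref}
\log Z_N(u_N)=u\Delta_N-\tfrac12u^2\cJ+o_P(1),\qquad\Delta_N\to\mathcal N(0,\cJ).
\end{equation}

\begin{thm}\label{mle}
Under $Q^N_{\gamma_0}$,
\begin{equation}\label{linear}
\sqrt N(\hat\gamma_N-\gamma_0)=\frac{\Delta_N}{\cJ}+o_P(1),\qquad
2\log\frac{\mathcal L_N(\hat\gamma_N)}{\mathcal L_N(\gamma_0)}=\frac{\Delta_N^2}{\cJ}+o_P(1).
\end{equation}
\end{thm}

\begin{proof}
We follow the method of Ibragimov and Has'minskii (1981). By Lemma \ref{approx}(a),
\[
E|Z_N^{1/2}(u)-Z_N^{1/2}(u')|^2\le C|u-u'|^2.
\]
By Fatou's lemma, the continuous function $Z_N^{1/2}$ has a weak derivative with $E\int_I|\partial_uZ_N^{1/2}|^2du\le C$ on each interval $I$ of length at most one. It is therefore equicontinuous in probability on compact sets. With \eqref{lanref}, this gives, for every $R$,
\begin{equation}\label{unif}
\sup_{|u|\le R}\bigl|Z_N(u)-e^{u\Delta_N-u^2\cJ/2}\bigr|=o_P(1).
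\end{equation}

Theorem \ref{prelim} provides a test between $\gamma_0$ and $\gamma_0+u/\sqrt N$ with both error probabilities at most $2e^{-cu^2}$. Hence $EZ_N^{1/2}(u)\le Ce^{-cu^2}$, with a smaller $c$. Cover the admissible part of $[j,j+1]$ by a grid of mesh $\delta$. The probability that $Z_N^{1/2}\ge1/2$ at some grid point is at most $C\delta^{-1}e^{-cj^2}$. By the derivative bound, the probability that $Z_N^{1/2}$ varies by $1/2$ within some mesh interval is at most $C\delta$.

Taking $\delta=e^{-cj^2/2}$ and summing over $j$, we get $P(\sup_{|u|\ge R}Z_N(u)\ge1)\to0$ as $R\to\infty$, uniformly in $N$. Since $Z_N(0)=1$, the sequence $\sqrt N(\hat\gamma_N-\gamma_0)$ is tight. Now \eqref{linear} follows from \eqref{unif}.
\end{proof}

\subsection{The general model}
We now use all the observations, including their level, under a general family $\Pi_\gamma$.

\begin{defi}\rm
The family $P^N_\gamma$ is LAN at $\gamma_0$ with information $\cJ>0$ if there are statistics $\Delta_N$ such that, under $P^N_{\gamma_0}$ and whenever $u_N\to u$,
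\[
\log\frac{dP^N_{\gamma_0+u_N/\sqrt N}}{dP^N_{\gamma_0}}=u\Delta_N-\tfrac12u^2\cJ+o_P(1),\qquad\Delta_N\to\mathcal N(0,\cJ).
\]
An estimator $\tilde\gamma_N$ is then called asymptotically efficient if $\sqrt N(\tilde\gamma_N-\gamma_0)=\Delta_N/\cJ+o_P(1)$.
\end{defi}

\begin{thm}\label{main}
Under Assumption \ref{A}, the family $P^N_\gamma$ is LAN at $\gamma_0$, with the same $\Delta_N$ and $\cJ(\gamma_0)$ as the reference model. The estimator $\hat\gamma_N$ is asymptotically efficient. Under $P^N_{\gamma_0}$, we have in law
\[
\sqrt N(\hat\gamma_N-\gamma_0)\to\mathcal N\bigl(0,\cJ(\gamma_0)^{-1}\bigr),\qquad
2\log\frac{\mathcal L_N(\hat\gamma_N)}{\mathcal L_N(\gamma_0)}\to\chi^2_1 .
\]
\end{thm}

\begin{proof}
Take the field of \eqref{line} on $(0,1)$, normalize it to have integral zero, and add a constant distributed according to Lebesgue measure. Call the resulting $\sigma$-finite law $\bar\Pi$. Under $\Pi$, the field is the sum of a field with covariance $\log(1/|s-t|)$ and an independent standard normal constant. Hence $\Pi\ll\bar\Pi$. Under $\bar\Pi$, the observations have the law $\bar Q_\gamma=\gamma^{-1}Q^N_\gamma\otimes dY_1$.

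Let $\gamma_N=\gamma_0+u_N/\sqrt N$ and $\eps>0$. By (A.1), we can choose $f_0=1$, smooth functions $f_1,\dots,f_d$ with integral zero, and a continuous $\phi\ge0$ with compact support, such that
\[
\|\Pi_{\gamma_0}-\phi(h(f_0),\dots,h(f_d))\,\bar\Pi\|<\eps .
\]
We next recover the $h(f_i)$ from the data. Put $J_k=((k-1)/N,k/N]$. By the scaling used for \eqref{line},
\[
Y_k=\gamma Nh(1_{J_k})+c_N(\gamma)+\xi_k,\qquad c_N(\gamma)=-(1+\gamma^2/2)\log N+c(\gamma).
\]
Here $c(\cdot)$ is continuous, and the $\xi_k$ are centered and level-free with bounded variance (Lemma \ref{smooth}). Define the statistic $\hat h(f)=\gamma_0^{-1}\sum_k(Y_k-c_N(\gamma_0))\int_{J_k}f$, and let $f^N$ be the step function of the averages of $f$ over the $J_k$. When the parameter is $\gamma_N$,
\[
\gamma_0\hat h(f)-\gamma_Nh(f)=\sum_k\xi_k\int_{J_k}f+\gamma_Nh(f^N-f)+\bigl(c_N(\gamma_N)-c_N(\gamma_0)\bigr)\int f .
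\]
The right side is level-free. It tends to zero in probability, by Lemma \ref{field}(a) for the first term.

Put $\Omega_N=\phi(\hat h(f_0),\dots,\hat h(f_d))$. This statistic does not depend on $u_N$, and $\int\Omega_N\,dY_1\le C_\eps$. Integrating first over the added constant and using dominated convergence, we see that the $L^1$ distance between $\Omega_N$ and $\phi(h(f_0),\dots,h(f_d))$ tends to zero. With (A.2), we get
\begin{equation}\label{transfer}
\limsup_N\|P^N_{\gamma_N}-\Omega_N\bar Q_{\gamma_N}\|\le\eps .
\end{equation}

It follows that level-free events whose $Q^N_{\gamma_N}$-probability tends to zero have the same property under $P^N_{\gamma_N}$. So \eqref{linear} holds under $P^N_{\gamma_0}$. Since \eqref{lanref} makes $Q^N_{\gamma_N}$ contiguous to $Q^N_{\gamma_0}$, the sequence $\Delta_N$ is tight under $P^N_{\gamma_N}$.

Next, $\bar Q_{\gamma_N}=(\gamma_0/\gamma_N)Z_N(u_N)\bar Q_{\gamma_0}$. The variables $Z_N(u_N)$ are uniformly integrable under $Q^N_{\gamma_0}$, by contiguity. Apply \eqref{transfer} to $\gamma_N$ and to $\gamma_0$, use \eqref{lanref}, and let $\eps\to0$. For every $R$ this gives
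\[
\bigl\|1_{\{|\Delta_N|\le R\}}\bigl(P^N_{\gamma_N}-e^{u\Delta_N-u^2\cJ/2}P^N_{\gamma_0}\bigr)\bigr\|\to0 .
\]
This proves the expansion of the likelihood ratio. By the tightness just shown, it also implies that every limit $\Delta$ of $\Delta_N$ under $P^N_{\gamma_0}$ satisfies $Ee^{u\Delta}=e^{u^2\cJ/2}$ for all $u$. Hence $\Delta_N\to\mathcal N(0,\cJ)$, and the remaining claims follow from \eqref{linear}.
\end{proof}

\begin{rem}\rm
In the Gaussian model of Fukasawa and Takabatake (2019), knowing the scale improves the rate for the Hurst parameter by a logarithmic factor. Here it improves neither the rate nor the constant, because the level of the volatility is random.
\end{rem}

\begin{rem}\rm
The $\chi^2$ limit gives confidence sets that do not require $\cJ$. We have no closed form for $\cJ$, and \eqref{contrast} has to be evaluated numerically. We make no claim about the cost of doing so. The estimator $\bar\gamma_N^2$ is explicit, and it is $\sqrt N$-consistent under Assumption \ref{A} by Theorem \ref{prelim} and \eqref{transfer}.
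\end{rem}

\appendix
\section{Preliminary Lemmas}\label{AppA}
We first show that the logarithm of the mass is smooth in $\gamma$. The mass itself has infinite variance when $\gamma\ge1$.

\begin{lem}\label{smooth}
Under $\Pi$, the map $\gamma\mapsto\log M^h_\gamma(0,1)$ is differentiable in $L^2$ on $(0,\sqrt2)$ and Lipschitz in $L^4$ on $\Theta$. Moreover, $E[M^h_\gamma(0,1)^{\pm1}]$ is bounded on $\Theta$.
\end{lem}

\begin{proof}
By (C1), we may replace $M^h_\gamma$ by the chaos $M_\gamma$ of mean one. The construction of Bacry and Muzy (2003) gives stationary continuous fields $h_\eps$, linear in a white noise, with covariances $0\le K_\eps\le K$. The measures $M_{\gamma,\eps}=\exp(\gamma h_\eps-\gamma^2K_\eps(0,0)/2)\,dt$ are conditional expectations of $M_\gamma$ and converge to it.

Fix $\gamma_1\in(\max\Theta,\sqrt2)$ and $p\in(1,2/\gamma_1^2)$. Let $(T_s)$ be the Ornstein--Uhlenbeck semigroup of the white noise. For $\gamma=e^{-s}\gamma_1$ we have $M_\gamma(I)=T_sM_{\gamma_1}(I)$. By Jensen's inequality, (C2) and (C3), uniformly in $\eps$ and $\gamma\le\gamma_1$,
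\begin{equation}\label{mom}
E[M_{\gamma,\eps}(I)^p]\le C|I|^{1+(p-1)(1-\gamma_1^2p/2)},\qquad E[M_{\gamma,\eps}(0,1)^{-q}]\le C_q\quad(q>0).
\end{equation}
A symmetric Markov semigroup is analytic on $L^p$ for $1<p<\infty$ (Stein 1970). So $M_\gamma(0,1)$ is differentiable in $L^p$, and its logarithm is differentiable in probability. It remains to prove the Lipschitz bound, which makes the squared difference quotients uniformly integrable.

Put $F=\log M_{\gamma,\eps}(0,1)$, $\mu=M_{\gamma,\eps}/M_{\gamma,\eps}(0,1)$ and $\Gamma=\iint K^2d\mu\,d\mu\ge1$. Let $D$ be the Malliavin derivative and $D^*$ its adjoint. Direct differentiation gives
\[
|DF|^2=\gamma^2\iint K_\eps\,d\mu\,d\mu,\qquad|D^2F|_{HS}^2\le\gamma^4\Gamma,
\]
\[
\gamma\,\partial_\gamma F=\gamma\int h_\eps\,d\mu-\gamma^2K_\eps(0,0)=D^*DF-|DF|^2 .
\]
Meyer's inequality $\|D^*v\|_4\le C(\|v\|_4+\|Dv\|_4)$ (Nualart 2006, Section 1.5) yields $\|\partial_\gamma F\|_4\le C\|\Gamma\|_2^{1/2}$.

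Let $\mu_j\le1$ be the largest $\mu$-mass of a dyadic interval of length $2^{-j}$. Then $\Gamma\le C\sum_{j\ge0}(1+j)^2\mu_j$. H\"older's inequality and \eqref{mom} give $E\mu_j^2\le E\mu_j\le C2^{-cj}$. So $\|\Gamma\|_2\le C$ uniformly in $\eps$ and $\gamma\in\Theta$. Integrate in $\gamma$ and apply Fatou's lemma as $\eps\to0$.
\end{proof}

Next we represent the field of \eqref{line} in a form that can be cut at the integers. Let $\kappa(t)=t^{-1/2}\chi(t)1_{\{t>0\}}$, where $\chi$ is smooth and nonincreasing, equals $1$ near $0$, and vanishes on $[1,\infty)$. Put $\bar\kappa=\int\kappa$. The Fourier transform $\hat\kappa$ has no zeros, since for $\xi\neq0$
\[
\xi\int_0^\infty\kappa(t)\sin\xi t\,dt=\int_0^\infty(1-\cos\xi t)(-\kappa'(t))\,dt>0 .
\]
Away from the origin, $\hat\kappa$ differs from $\sqrt\pi(i\xi)^{-1/2}$ by a Schwartz function.

Let $p(\xi)=|\xi||\hat\kappa(\xi)|^2/\pi$, so that $1/p\asymp1+1/|\xi|$. Each of $1-p$ and $\xi^2(1/p-1)$ is a Schwartz function plus $|\xi|$ times a Schwartz function. Their inverse Fourier transforms $a$ and $\tilde a$ are therefore smooth, and
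\[
|a(t)|+|a'(t)|+|\tilde a(t)|\le C(1+|t|)^{-2},\qquad\int a=1 .
\]

Let $w$ be the centered Gaussian field, modulo constants, with $\Var\,w(f)=(2\pi)^{-1}\int|\hat f|^2/p$ for $\int f=0$. It is the derivative of a continuous process. The field $\kappa*w$ has spectral density $\pi/|\xi|$, so we may take $h=\kappa*w$. For $f\in L^2(I_j)$,
\begin{equation}\label{loggrowth}
\Var\,w\bigl(f-1_{I_1}\textstyle\int f\bigr)\le C\|f\|_2^2\log(2+|j|).
\end{equation}
We write $w_I$ for the restriction of $w$ to $I$, and $w_j=w_{I_j}$. Let $\nu$ be the $\sigma$-finite law of $w$ when its additive constant has Lebesgue distribution. Let $\cF_I$ be generated by the $w(f)$ with $f\in L^2(I)$ and $\int f=0$, and by the $\zeta_k$ with $I_k\subset I$.

\begin{lem}\label{field}
{\rm(a)} Let $I,I'$ be intervals of length at most $L$ at distance $d\ge1$. The maximal correlation between $\cF_I$ and $\cF_{I'}$ is at most $CL^2/d^2$. Consequently, if $L\ge1$ and $F_j$ is $\cF_{((j-2)L,(j+1)L]}$-measurable, then $\Var\sum_jF_j\le C\sum_j\Var F_j$. The same holds with $\eta_k$ in place of $\zeta_k$.

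{\rm(b)} For a bounded interval $I$ with integer endpoints,
\[
\nu(dw)=\exp\langle w_I,a*w_{I^c}\rangle\,\nu_I(dw_I)\,\nu'_I(dw_{I^c}),
\]
where $\nu_I$ is equivalent to the law of white noise on $I$, and $\nu'_I$ is $\sigma$-finite.

{\rm(c)} For each $\gamma$ there is a function $m$ such that $m_k=m(w_{k-1},w_k)$,
\[
m(x+c,x'+c)=m(x,x')+\gamma\bar\kappa c,\qquad|m(x,x')|\le g_1(x)+g_2(x'),
\]
where $g_1,g_2$ are finite almost surely for white noise.
\end{lem}

\begin{proof}
(a) The maximal correlation between Gaussian families equals the largest correlation between their linear combinations (Kolmogorov and Rozanov 1960). Let $f,g$ have integral zero and supports in $I,I'$. Let $F,G$ be their primitives with the same supports. Then
\[
|\mathrm{Cov}(w(f),w(g))|=\Bigl|\iint F(s)G(t)\tilde a(s-t)\,ds\,dt\Bigr|\le Cd^{-2}\|F\|_1\|G\|_1 .
\]
Since $F$ vanishes outside $I$,
\[
\|F\|_1^2\le L\|F\|_2^2\le CL^2\iint\frac{(F(s)-F(t))^2}{(s-t)^2}\,ds\,dt\le CL^2\Var\,w(f).
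\]
This proves the bound. Summing the correlations gives the variance inequality.

(b) Fix the additive constant by means of a cell outside $I$; this choice does not affect $\nu$. By \eqref{loggrowth}, the series $a*w_{I^c}=\sum_ja*w_j$ converges absolutely. For $f\in L^2(I)$, the function $f-a*f$ has Fourier transform $p\hat f$. Hence $w(f-a*f)$ has variance $\langle f,f-a*f\rangle$, and its covariance with $w(g)$ is $\langle f,g\rangle$. In particular it is independent of $w_{I^c}$.

Let $a_I$ be the operator with kernel $a(s-t)$ on $L^2(I)$. It is of trace class, and $1-a_I$ is positive and injective, hence invertible. We have shown that, given $w_{I^c}$, the field $w_I$ is Gaussian with covariance $(1-a_I)^{-1}$ and mean $(1-a_I)^{-1}(a*w_{I^c})$. Take for $\nu_I$ the centered law with this covariance, and apply the Cameron--Martin formula.

(c) On $(0,1)$ we have $h=U+V$, where $U=\kappa*w_0$ is smooth on $(0,1]$ and $V=\kappa*w_1$. Define $m(w_0,w_1)=\log\int_0^1e^{\gamma U}dM^V_\gamma$. The first two properties follow, and
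\[
\gamma\inf_{[1/2,1]}U+\log M^V_\gamma(\tfrac12,1)\le m\le\log\sup_{0<t\le1}t^{1/2}e^{\gamma U(t)}+\log\int_0^1t^{-1/2}M^V_\gamma(dt).
\]
For white noise, $M^V_\gamma$ charges $(1/2,1)$ and $EM^V_\gamma(dt)\le C\,dt$. So the two terms in $V$ are finite. Also $\Var\,U(t)\le C+\log(1/t)$ and $\Var\,U'(t)\le Ct^{-2}$. Hence the supremum of $|U|$ on $[2^{-j-1},2^{-j}]$ has $L^4$ norm $O(\sqrt{1+j})$. By the Borel--Cantelli lemma, $U(t)=o(\log(1/t))$, so the terms in $U$ are finite too.
\end{proof}

For a block $A$ of consecutive integers, let $\cY_A$ be generated by the differences $Y_k-Y_l$, $k,l\in A$. For $A=\{1,\dots,n\}$, choose the additive constant of $w$ so that $Y_1=0$. Let $\cO_A$ be generated by $\cY_A$, by the $w_j$ with $j\le0$ or $j\ge n$, and by the $\zeta_k$ with $k\notin A$. For other blocks, define $\cO_A$ by translation. Note that $\cO_A$ contains all differences of observations, and contains $\cF_I$ for every interval $I$ disjoint from the cells of $A$. The following screening property is the core of the paper.

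\begin{lem}\label{screen}
Fix $\gamma$ and $\rho\in(0,1/4)$, and let $A=\{1,\dots,n\}$. As $n\to\infty$,
\[
\sup_F E\bigl|E[F|\cO_A]-E[F|\cY_A]\bigr|\to0,
\]
where $F$ ranges over the $\cF_{(\rho n,(1-\rho)n]}$-measurable variables with $|F|\le1$.
\end{lem}

\begin{proof}
\emph{Step 1: two posterior samples.} Given $w$ modulo constants, choosing the constant so that $Y_1=0$ is a linear change of variable from $\zeta_1$. Hence the joint law of $w$ and $y=(Y_k)_{k\in A}$, with $y_1=0$, is
\[
\gamma\bar\kappa\prod_{k\in A}\varphi\bigl(y_k-m(w_{k-1},w_k)\bigr)\,\nu(dw)\,dy_2\cdots dy_n .
\]
Draw $y$, and then two conditionally independent copies $w^1,w^2$ of $w$, each with its own $(\zeta_k)_{k\notin A}$. Each copy, together with $y$, has the original law. Put $\omega=w^1-w^2$.

Let $G$ be the sign of $E[F|\cO_A]-E[F|\cY_A]$. Evaluate $F$ and $G$ on the two copies, and put $\Psi=(F^1-F^2)(G^1-G^2)$. Then $|\Psi|\le4$, and $E\Psi$ is twice the quantity to be bounded.

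Let $W$ be the set of integers in $(\rho n/3,2\rho n/3)$. For $k\in W$, let $\tau_k$ exchange $w^1$ and $w^2$ on $B_k=(k,n-k]$ and leave everything else fixed. For large $n$, the variable $F$ is a function of $y$ and $w_{B_k}$, while $G$ does not involve $w_{B_k}$. Thus $\Psi\circ\tau_k=-\Psi$.

By Lemma \ref{field}(b), the image of the joint law under the involution $\tau_k$ has density $e^{-\cE_k}$, where
\[
\cE_k=\langle\omega_{B_k},a*\omega_{B_k^c}\rangle+\sum_{j\in\{k+1,\,n-k+1\}}\log\frac{\varphi_j^{11}\varphi_j^{22}}{\varphi_j^{12}\varphi_j^{21}},\qquad
\varphi_j^{il}=\varphi\bigl(y_j-m(w^i_{j-1},w^l_j)\bigr).
\]

\emph{Step 2: the energy is tight and almost local.} We claim that
\begin{equation}\label{short}
E\,\omega(f)^2\le C\|f\|_2^2\qquad\text{for }f\in L^2(0,n).
\end{equation}
Indeed, $\xi_j=w(f1_{I_j})-(\gamma\bar\kappa)^{-1}Y_j\int_{I_j}f$ is level-free and $\cF_{(j-2,j]}$-measurable. By Lemma \ref{smooth}, $E\xi_j^2\le C\|f1_{I_j}\|_2^2$. The two copies share $y$, so $\omega(f)=\sum_j\xi_j^1-\sum_j\xi_j^2$, where the superscripts denote the copies. The two sums have the same law, and Lemma \ref{field}(a) gives \eqref{short}.

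Let $\|\omega_j\|_*$ be the norm of $\omega_j$ in the dual of $H^1(I_j)$. The embedding of $H^1(I_j)$ in $L^2(I_j)$ is Hilbert--Schmidt. Hence $E\|\omega_j\|_*^2\le C$ for $j\in A$ by \eqref{short}, and $E\|\omega_j\|_*^2\le C\log(2+|j|)$ for all $j$ by \eqref{loggrowth}. Let $B\subset(0,n]$ be a union of cells at distance $d$ from $I_j$. By \eqref{short} and the decay of $a$ and $a'$, $E\|a*\omega_B\|^2_{H^1(I_j)}\le C(1+d)^{-3}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{pair}
E|\langle\omega_j,a*\omega_B\rangle|\le C(1+d)^{-3/2}\times
\begin{cases}1,&j\in A,\\ \sqrt{\log(2+|j|)},&j\notin A.\end{cases}
\end{equation}
Summing over the cells outside $B_k$, we see that the first term of $\cE_k$ is bounded in $L^1$.

For an integer $r\ge2$, define $\cE_k^r$ by keeping, in the first term of $\cE_k$, only the pairs of cells that lie both in $(k-r,k+r]$ or both in $(n-k-r,n-k+r]$. We bound the discarded terms by \eqref{pair}. The cells of $A$ at distance at least $r$ from $B_k$ contribute $O(r^{-1/2})$. The $2r$ nearer cells contribute $O(r^{-3/2})$ each. The cells outside $A$ contribute $O(n^{-1/2}\sqrt{\log n})$. Thus
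\begin{equation}\label{local}
\limsup_n\max_{k\in W}E|\cE_k-\cE_k^r|\le Cr^{-1/2}.
\end{equation}

For the second term of $\cE_k$, put $c=y_j/(\gamma\bar\kappa)$. By Lemma \ref{field}(c),
\[
|y_j-m(w^i_{j-1},w^l_j)|\le g_1(w^i_{j-1}-c)+g_2(w^l_j-c).
\]
By stationarity, the law of each term on the right does not depend on $n$ or $j$. Each is finite almost surely, by Lemma \ref{field}(b) and (c). Since $\varphi$ is positive and continuous, the second term of $\cE_k$ is tight. So the $\cE_k^r$ are tight, uniformly in $r$, $k$ and large $n$.

\emph{Step 3: averaging over the cuts.} Put $z_k=(1+e^{\cE_k})^{-1}$. Since $\cE_k\circ\tau_k=-\cE_k$, we have $(z_k\circ\tau_k)e^{-\cE_k}=z_k$. For bounded $\Xi$, changing variables by $\tau_k$ therefore gives $E[\Psi z_k\Xi]=-E[\Psi z_k(\Xi\circ\tau_k)]$, that is,
\begin{equation}\label{swap}
2E[\Psi z_k\Xi]=E[\Psi z_k(\Xi-\Xi\circ\tau_k)].
\end{equation}
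Put $z_k^r=(1+e^{\cE_k^r})^{-1}$ and $\bar z=|W|^{-1}\sum_{k\in W}z_k^r$. If $j\in W$ and $|j-k|>r$, then $\tau_j$ exchanges the copies either on both neighbourhoods used by $\cE_k^r$ or on neither. As $\cE_k^r$ is symmetric in the copies, $z_k^r\circ\tau_j=z_k^r$. Hence $|\bar z\circ\tau_j-\bar z|\le(2r+1)/|W|$.

Take $\Xi=1/\max(\bar z,\eps)$ in \eqref{swap}, and average over $k$. This gives
\[
|E[\Psi\bar z\,\Xi]|\le\frac{2(2r+1)}{\eps^2|W|}+\frac4\eps\max_kE|z_k-z_k^r| .
\]
If $\bar z<\eps$, at least half of the $z_k^r$ are below $2\eps$. So
\[
|E\Psi-E[\Psi\bar z\,\Xi]|\le4P(\bar z<\eps)\le8\max_kP(z_k^r<2\eps).
\]
Neither bound depends on $F$. Let $n\to\infty$, then $r\to\infty$ using \eqref{local}, and then $\eps\to0$ using tightness.
\end{proof}

By truncation, the convergence in Lemma \ref{screen} holds in every $L^p$, $p<\infty$, for families of variables $F$ that are bounded in every $L^p$.

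\section{LAN Property under High Frequency Observations}\label{AppB}
In this appendix we work in the model \eqref{line} and write $\cY_N=\cY_{\{1,\dots,N\}}$.

\begin{thm}\label{LAN}
For every $\gamma_0\in(0,\sqrt2)$, there are $\cJ(\gamma_0)\in(0,\infty)$ and $\cY_N$-measurable variables $\Delta_N$ for which \eqref{lanref} holds.
\end{thm}

We first prove the corresponding statement for bounded local perturbations of the noise. We then approximate a change of $\gamma$ by such perturbations.

\subsection{Local perturbations of the noise}
Let $g_k=b_k\psi(\zeta_k)$. Here $\psi$ is bounded with $E\psi(\zeta_k)=0$, and the $b_k$ are the translates of a bounded level-free function of the restriction of $w$ to a bounded interval. For $B\subset\{1,\dots,N\}$ and fixed $u$, put
\[
L_B=\prod_{k\in B}\Bigl(1+\frac{ug_k}{\sqrt N}\Bigr),\qquad S_B=\frac1{\sqrt N}\sum_{k\in B}g_k .
\]
Given $w$, the $g_k$ are independent, centered and bounded. So $EL_B=1$, and Burkholder's inequality gives, for every $p<\infty$,
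\begin{equation}\label{burk}
\|S_B\|_p+\|L_B-1\|_p\le C\sqrt{|B|/N},\qquad\|L_B-1-uS_B\|_p\le C|B|/N .
\end{equation}
For $B=\{1,\dots,N\}$, put $Z^g_N(u)=E[L_B|\cY_N]$ and $\Delta^g_N=E[S_B|\cY_N]$. For large $N$, $Z^g_N(u)$ is a probability density with respect to $Q^N_\gamma$.

\begin{lem}\label{tilt}
The variance $J_N=E(\Delta_N^g)^2$ converges to a finite limit $J^g$. Moreover $\Delta^g_N\to\mathcal N(0,J^g)$ in law, and $Z^g_N(u)-\exp(u\Delta^g_N-u^2J^g/2)\to0$ in probability.
\end{lem}

\begin{proof}
\emph{Step 1: localization.} Let $A$ be a block of length $n\to\infty$. Remove $2\rho n$ sites from each end, apply Lemma \ref{screen} to the rest, and let $\rho\to0$. We obtain
\begin{equation}\label{locsum}
\Bigl\|E\Bigl[\sum_{k\in A}g_k\Big|\cO_A\Bigr]-E\Bigl[\sum_{k\in A}g_k\Big|\cY_A\Bigr]\Bigr\|_2=o(\sqrt n).
\end{equation}
Now fix $K$, and take consecutive blocks $A_1,\dots,A_K$ of length $n=\lfloor N/K\rfloor$. Put $s_j=E[S_{A_j}|\cY_{A_j}]$ and $\Lambda_j=E[L_{A_j}|\cY_{A_j}]$. We claim that, as $N\to\infty$,
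\begin{equation}\label{factor}
\Delta_N^g-\sum_js_j\to0,\qquad Z^g_N(u)-\prod_j\Lambda_j\to0\qquad\text{in }L^1 .
\end{equation}
The first claim follows from \eqref{locsum}, because $\cY_N\subset\cO_{A_j}$.

For the second, let $A_j^\circ$ be $A_j$ shortened as above. By \eqref{burk}, using the $A_j^\circ$ instead of the $A_j$ changes both terms by at most $C_K\sqrt\rho+o(1)$ in $L^1$. In $E[\prod_jL_{A_j^\circ}|\cY_N]$, replace the factors one at a time by $E[L_{A_j^\circ}|\cY_{A_j}]$. When the $j$-th factor is replaced, all the others are $\cO_{A_j}$-measurable and bounded in every $L^p$. By Lemma \ref{screen}, each replacement costs $o(1)$ in $L^1$. Letting $\rho\to0$ proves \eqref{factor}.

\emph{Step 2: convergence of $J_N$.} Divide $\mathbb Z$ into blocks $A_i$ of length $n$, and put $G_i=E[\sum_{k\in A_i}g_k|\cY_{A_i}]$. Then $EG_i^2=nJ_n\le Cn$. Since $G_i$ depends only on $w$ and the noise in $A_i$, we have $E[G_ig_k]=0$ for $k\notin A_i$.

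For $i\ne0$, the variable $G_i$ is $\cO_{A_0}$-measurable, so \eqref{locsum} gives $E[G_0G_i]=o(n)$. Lemma \ref{field}(a) gives $|E[G_0G_i]|\le Cn/i^2$. By dominated convergence, $\eps_n=n^{-1}\sum_{i\neq0}|E[G_0G_i]|\to0$.

Let $\Sigma$ be the sum of the $G_i$ over the blocks contained in $\{1,\dots,N\}$. It is $\cY_N$-measurable, and
\[
\sqrt N\,E[\Sigma\Delta^g_N]=\lfloor N/n\rfloor nJ_n,\qquad E\Sigma^2\le\lfloor N/n\rfloor n(J_n+\eps_n).
\]
By the Cauchy--Schwarz inequality, $\liminf_NJ_N\ge J_n-\eps_n$. Letting $n\to\infty$ shows that $J_N$ converges.

\emph{Step 3: expansion.} Return to the $K$ blocks, and write $\Lambda_j=1+us_j+e_j$. By \eqref{burk}, $Ee_j=0$, $\|e_j\|_2\le C/K$ and $\|s_j\|_4\le CK^{-1/2}$. By Lemma \ref{field}(a), the variances of $\sum_je_j$ and $\sum_js_j^2$ are at most $C/K$. Also $E\max_js_j^4\le C/K$ and $E\sum_je_j^2\le C/K$. Taylor's formula gives
\[
\log\prod_j\Lambda_j=u\sum_js_j-\frac{u^2}2\sum_jEs_j^2+R_{N,K},
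\]
where $R_{N,K}\to0$ in probability as $K\to\infty$, uniformly in large $N$. For fixed $K$, $\sum_jEs_j^2=(Kn/N)J_n\to J^g$. Using \eqref{factor}, and letting first $N$ and then $K$ tend to infinity, we obtain the expansion of $Z^g_N(u)$.

Finally, $Z_N^g(u)$ has mean one and is bounded in $L^2$. So every limit $\Delta$ of $\Delta_N^g$ satisfies $Ee^{u\Delta}=e^{u^2J^g/2}$ for all $u$, and has the law $\mathcal N(0,J^g)$.
\end{proof}

\subsection{Changing the intermittency}
\begin{lem}\label{approx}
{\rm(a)} $\Hel(Q^N_\gamma,Q^N_{\gamma'})\le C\sqrt N|\gamma-\gamma'|$ for $\gamma,\gamma'\in\Theta$.

{\rm(b)} For every $\gamma$ and $\eps>0$, there is a sequence $(g_k)$ as above such that, for all $u$,
\[
\limsup_N\Hel\bigl(Q^N_{\gamma+u/\sqrt N},\,Z^g_N(u)\,Q^N_\gamma\bigr)\le\eps|u| .
\]
\end{lem}

\begin{proof}
Let $\gamma'=\gamma+t$ and $\ell\ge1$, and put $v=h*\theta_\ell$. We absorb the change at scales above $\ell$ in the law of the field, and the change at smaller scales in the noise.

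\emph{Large scales.} Let $\chi_N=\chi_1(\cdot/N)$, where $\chi_1$ is smooth, compactly supported and equal to $1$ on $[0,1]$. Define the linear map $\mathcal Ah=\chi_N(v-v(0))$. The squared Cameron--Martin norm of a function $f$ is a constant times $\iint(f(s)-f(s'))^2(s-s')^{-2}\,ds\,ds'$. The squared Hilbert--Schmidt norm of $\mathcal A$ on that space is the expectation of this quantity for $f=\mathcal Ah$. We have
\[
E(v(s)-v(s'))^2\le C\min\{|s-s'|^2/\ell^2,\ \log(2+|s-s'|/\ell)\},
\]
\[
f(s)-f(s')=\chi_N(s)(v(s)-v(s'))+(\chi_N(s)-\chi_N(s'))(v(s')-v(0)).
\]
Integrating the two terms gives $|\mathcal A|_{HS}^2\le C(N/\ell+\log N)$.

The field $\tilde h=h-(t/\gamma')\mathcal Ah$ is Gaussian. Relative to $h$, its covariance is $(1-t\mathcal A/\gamma')(1-t\mathcal A/\gamma')^*$. The formula for the Gaussian relative entropy shows that the Hellinger distance between the laws of $h$ and $\tilde h$ is at most
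\begin{equation}\label{large}
C|t|\,|\mathcal A|_{HS}\le C|t|(N/\ell+\log N)^{1/2}.
\end{equation}
(When $|t||\mathcal A|_{HS}$ is not small, this bound is trivial.)

\emph{Small scales.} On $[0,N]$ we have $M^{\tilde h}_{\gamma'}=e^{tv(0)}e^{-tv}M^h_{\gamma'}$, and the constant factor does not affect differences of observations. So $Q^N_{\gamma'}$ is within \eqref{large} of the law of the differences of $m_k+d_k+\zeta_k$, where
\[
d_k=\log\int_{I_k}e^{-tv}\,dM^h_{\gamma'}-\log M^h_\gamma(I_k).
\]
The $d_k$ are level-free and stationary. Replacing $v$ by $v(k)$ changes $d_k$ by at most $|t|\int_{I_k}|v'|$, whose $L^2$ norm is at most $C|t|/\ell$. Put $\dot m_k=\partial_\gamma\log M^h_\gamma(I_k)-v(k)$, a level-free local function of $w$. By Lemma \ref{smooth}, $\|d_k\|_2\le C|t|$ when $\ell=1$. For any fixed $\ell$,
\begin{equation}\label{deriv}
\limsup_{t\to0}\|d_k/t-\dot m_k\|_2\le C/\ell .
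\end{equation}

The location family of $\varphi$ is differentiable in quadratic mean, with score $\psi_0(x)=(e^x-1)/2$ and information $1/2$. In particular $\Hel(\varphi(\cdot-d),\varphi(\cdot-d'))^2\le(d-d')^2/8$. Given $w$, the laws of the noise are product measures, and $\Hel^2$ is subadditive over the factors. Taking $\ell=1$, we obtain (a).

For (b), let $t=u/\sqrt N$. Let $b_k$ be a truncation of $\dot m_k$, and let $\psi$ be a bounded centered approximation of $\psi_0$. Replace $d_k$ by $tb_k$ using \eqref{deriv}, and then replace $\varphi(\cdot-tb_k)$ by $(1+tb_k\psi)\varphi$. The upper limit in (b) is then at most
\[
C|u|\bigl(\ell^{-1/2}+\|\dot m_0-b_0\|_2+\|b_0\|_\infty\|\psi-\psi_0\|_{L^2(\varphi)}\bigr).
\]
Choose $\ell$, then $b$, then $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LAN}]
Enlarge $\Theta$ if necessary, so that $\gamma_0$ is an interior point. Take $g^{(i)}$ from Lemma \ref{approx}(b) with $\eps=1/i$. Let $\Delta_N^{(i)}$ and $J^{(i)}$ be given by Lemma \ref{tilt}. That lemma shows that the squared Hellinger distance from $Q^N_{\gamma_0}$ to the perturbed law tends to $2-2\exp(-u^2J^{(i)}/8)$. By Lemma \ref{approx}, this limit is at most $Cu^2$, with $C$ free of $i$. Letting $u\to0$ shows that the $J^{(i)}$ are bounded. Passing to a subsequence in $i$, we may assume that $J^{(i)}\to\cJ$.

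Lemma \ref{approx}(b) gives $\limsup_NE|Z_N(u)-Z_N^{g^{(i)}}(u)|\to0$ as $i\to\infty$. Put $\Delta_N=\Delta_N^{(i(N))}$, where $i(N)\to\infty$ slowly enough. A diagonal argument then yields $\Delta_N\to\mathcal N(0,\cJ)$, and the expansion \eqref{lanref} for every fixed rational $u$. Lemma \ref{approx}(a) extends it to all convergent sequences $u_N$.

If $\cJ$ were zero, then $\|Q^N_{\gamma_0+u/\sqrt N}-Q^N_{\gamma_0}\|\to0$ for every $u$. For large $u$, this contradicts Theorem \ref{prelim}.
\end{proof}

\subsection{The efficiency bound}
Theorem \ref{main} and the H\'ajek--Le Cam theorem (Ibragimov and Has'minskii 1981, Chapter II) give the following bound. Let $l\ge0$ be symmetric, continuous and nondecreasing on $[0,\infty)$, and let $G\sim\mathcal N(0,1)$. Every sequence of estimators $\tilde\gamma_N$ satisfies
\[
\lim_{R\to\infty}\liminf_{N\to\infty}\sup_{|\gamma-\gamma_0|\le R/\sqrt N}E_\gamma\,l\bigl(\sqrt N(\tilde\gamma_N-\gamma)\bigr)\ge E\,l\bigl(G/\sqrt{\cJ(\gamma_0)}\bigr),
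\]
even if it uses the family $\Pi_\gamma$. By \eqref{linear} and Le Cam's third lemma, $\sqrt N(\hat\gamma_N-\gamma_N)\to\mathcal N(0,\cJ(\gamma_0)^{-1})$ under $P^N_{\gamma_N}$ whenever $\sqrt N(\gamma_N-\gamma_0)$ is bounded. Hence $\hat\gamma_N$ attains the bound for every bounded such $l$.

\end{document}
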